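\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assertion}{Assertion}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}

\begin{document}

\title{Local bi-integrability of bi-Hamiltonian systems, \\ one function at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kozlov's theorem that a vector field which is Hamiltonian for every bracket of a Poisson pencil is locally bi-integrable, both in the complex analytic case and in the real smooth case with real eigenvalues. The proof is an induction on the rank of the pencil, and each step is a quotient by a single vector field. No normal form of the pencil is used. For a pencil of rank $2r$ the argument needs only $r+1$ Hamiltonians, and this number is optimal. We also recover the refined theorem in which the standard integrals are completed near a prescribed point.
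\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be an $n$-dimensional manifold, either real smooth ($\K=\mathbb{R}$) or complex analytic ($\K=\mathbb{C}$). A \textbf{Poisson pencil} $\cP$ on $M$ is a family of Poisson brackets
\[ \cA_\lambda=\cA+\lambda\cB,\qquad \lambda\in\bar\K=\K\cup\{\infty\},\qquad \cA_\infty=\cB. \]
Put $\rk\cP(x)=\max_\lambda\rk\cA_\lambda(x)$ and $\rk\cP=\max_x\rk\cP(x)$. A value $\lambda\in\bar{\mathbb{C}}$ is \textbf{regular} at $x$ if $\rk\cA_\lambda(x)=\rk\cP(x)$. For each of the finitely many other values, $-\lambda$ is called an \textbf{eigenvalue} of $\cP$ at $x$. Functions are in \textbf{bi-involution} if they commute for every bracket $\cA_\lambda$.

\begin{definition}
A vector field $v$ is \textbf{bi-Hamiltonian} if for each $\lambda\in\bar\K$ it can be written as $v=\cA_\lambda dH_\lambda$. It is \textbf{locally bi-integrable} if near every point of an open dense subset of $M$ it has $n-\frac12\rk\cP$ independent first integrals in bi-involution.
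\end{definition}

The link between pencils and integrability goes back to Magri \cite{Magri78}. The Casimir functions of regular brackets and the eigenvalues of the pencil are commuting integrals of a bi-Hamiltonian field, but there may be too few of them. Whether enough integrals always exist locally was asked in \cite[Problem 12]{BIT17}. Kozlov gave a positive answer in two papers.

\begin{enumerate}
\item The paper \cite{KozlovI} treats the complex analytic case and the real case with real eigenvalues. It shows that the Casimir functions, eigenvalues and Hamiltonians form an ``admissible'' family, reduces the pencil by this family, and then adds further functions. Its tools are the Jordan--Kronecker theorem and the Carath\'eodory--Jacobi--Lie theorem for Poisson manifolds.

\item The sequel \cite{KozlovII} also allows non-real eigenvalues on a real manifold, a case we do not consider. It starts from the same reduction and then applies a flatness theorem of Turiel \cite{Turiel}.
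\end{enumerate}

We prove the following statement. It contains \cite[Theorem 1.1]{KozlovI}, where $v$ is assumed to be Hamiltonian for all $\lambda$.

\begin{theorem}\label{T:Main}
Let $\cP$ be a Poisson pencil of rank $2r$ whose eigenvalues lie in $\bar\K$. If a vector field $v$ is Hamiltonian w.r.t.\ $\cA_\lambda$ for $r+1$ distinct values $\lambda\in\bar\K$, then $v$ is locally bi-integrable. In particular, every bi-Hamiltonian field is locally bi-integrable.
\end{theorem}

The idea is to find just one integral $f$ of $v$ for which $\cA df$ and $\cB df$ span a line. The quotient by this line field lowers $n$ by $1$ and $r$ by $1$. So it does not change the required number $n-r$ of integrals, and induction applies. Two observations provide $f$.

\begin{itemize}
\item Any Casimir function of $\cB$ with $\cA df\ne0$ will do. Thus the Casimir functions can be used up one by one, and there is no need to know in advance that they commute or what they span.

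\item If there is no such function, then $\cA-\mu\cB$ has smaller rank than $\cB$ for an eigenvalue $\mu$. Ranks are even, so the gap is at least $2$. This leaves room for the one extra condition $v(f)=0$.
\end{itemize}

The proof of Theorem~\ref{T:Main} occupies Sections~\ref{S:Lin}--\ref{S:Main}. Section~\ref{S:Stand} is not needed for it. There we obtain the refinement \cite[Theorem 5.1]{KozlovI}, which prescribes the point and some of the integrals.

\begin{example}
The number $r+1$ cannot be lowered. On $\K^{2r+1}$ with coordinates $p_1,\dots,p_r,q_0,\dots,q_r$ take
\[ \cA_\lambda=\sum_{i=1}^r\partial_{p_i}\wedge(\partial_{q_i}+\lambda\partial_{q_{i-1}}),\qquad z_\lambda=\sum_{j=0}^r(-\lambda)^jq_j. \]
The pencil has rank $2r$ and no eigenvalues, and $dz_\lambda$ spans $\Ker\cA_\lambda$. Choose a constant field $v=\sum a_j\partial_{q_j}$ for which the polynomial $\lambda\mapsto v(z_\lambda)$ has exactly $r$ distinct roots in $\K$. Then $v$ is Hamiltonian for these $r$ values. The differentials of $r+1$ independent integrals in bi-involution would span a maximal isotropic subspace for each $\cA_\lambda$. This subspace would contain every $dz_\lambda$, forcing $v(z_\lambda)=0$ for all $\lambda$. For $r=2$ this is the pencil of \cite[Example 1.1]{KozlovI}.
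\end{example}

\subsection{Conventions and acknowledgements}

\textbf{Conventions.} In the complex case ``smooth'' means holomorphic. We regard $\cA_\lambda(x)$ as a skew-symmetric form on $T_x^*M$, and write $\{f,g\}_\lambda=(\cA_\lambda df)(g)$. The annihilator of a subspace $E$ is $E^0$. To \emph{shrink} $M$ is to replace it by a nonempty open subset. By shrinking we can make constant any bounded lower semicontinuous integer-valued function, such as the rank of a matrix or the number of distinct roots of a monic polynomial.

Apart from the fact that Hamiltonian flows preserve their bracket, we use only the \textbf{Frobenius theorem}: an involutive distribution $E$ of constant rank is spanned, in suitable local coordinates, by coordinate vector fields. In particular, each covector in $E_x^0$ is the differential at $x$ of a local first integral of $E$. For the image of a Poisson bracket of constant rank these integrals are its Casimir functions.

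\medskip

\textbf{Acknowledgements.} The scheme of repeated reduction and the use of Casimir functions of $\cA-\mu\cB$ are taken from \cite[Section 5.3]{KozlovI}, which reports that Bolsinov and Izosimov had discussed a similar technique. The choice of eigenvector in Section~\ref{SubS:Ext} is also Kozlov's. The identity $(\cA-\mu\cB)d\mu=0$ is well known, and we prove it by the argument that Izosimov gives for Lie algebras in \cite[Section 5]{Izosimov14}. For nondegenerate pencils, the functions of Definition~\ref{D:Eigen} are the Nijenhuis functions used in separation of variables \cite{FP03}. That fewer Hamiltonians suffice is stated without proof, for an open set of values $\lambda$, in \cite[Remark 1.1]{KozlovI}. No result of these papers is used in our proofs.

\section{Linear algebra}\label{S:Lin}

\begin{assertion}\label{A:Hyp}
Let $\omega$ be a skew-symmetric form on a finite-dimensional space $V$, and let $S\subset V$ be a hyperplane. Then $\rk\omega|_S=\rk\omega-2$ if $\Ker\omega\subset S$, and $\rk\omega|_S=\rk\omega$ otherwise.
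\end{assertion}

\begin{proof}[Proof of Assertion~\ref{A:Hyp}]
Consider the image of $S$ in the symplectic space $V/\Ker\omega$. In the first case it is a hyperplane, on which the form has a one-dimensional kernel. In the second case it is the whole space.
\end{proof}

\section{Poisson pencils}

\subsection{Eigenvalues}

\begin{lemma}\label{L:Eig}
Let $\cP$ have constant rank, and let its eigenvalues be smooth $\K$-valued functions that are pairwise distinct at each point. Let $\mu$ be one of them and put $\cC=\cA-\mu\cB$. Then $\cC d\mu=0$, and $\cC$ is a Poisson bracket. Moreover, $v(\mu)=0$ for every vector field $v$ that preserves $\cA$ and $\cB$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:Eig}]
Fix a point $x$ and put $c=\mu(x)$, so that $\cC(x)=\cA_{-c}(x)$. Let $w$ be a vector field preserving $\cA_{-c}$. The rank of $\cA_{-c}$ is constant along the trajectory of $w$ through $x$, so $c$ remains an eigenvalue along it. Near $x$ only the eigenvalue $\mu$ can take the value $c$. Hence $w(\mu)=0$ at $x$. Taking $w=v$ gives $v(\mu)=0$, and taking all Hamiltonian fields of $\cA_{-c}$ gives $\cC d\mu=0$.

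For any functions $g,h$, the differential at $x$ of
\[ \{g,h\}_{\cC}-\{g,h\}_{-c}=(c-\mu)\{g,h\}_\infty \]
is a multiple of $d\mu(x)\in\Ker\cC(x)$. Therefore $\{f,\{g,h\}_\cC\}_\cC=\{f,\{g,h\}_{-c}\}_{-c}$ at $x$, and the Jacobi identity for $\cC$ at $x$ follows from that for $\cA_{-c}$.
\end{proof}

\subsection{Eigenfunctions}

\begin{definition}\label{D:Eigen}
A function $f$ is an \textbf{eigenfunction} of $\cP$ if at each point the vectors $\cA df$ and $\cB df$ span a one-dimensional space.
\end{definition}

\begin{lemma}\label{L:Exist}
Let $\cP$ have constant rank $2r>0$ and eigenvalues in $\bar\K$. Let $v$ be Hamiltonian w.r.t.\ $\cA_\lambda$ for two values of $\lambda$. Then on some nonempty open set there is an eigenfunction $f$ with $v(f)=0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:Exist}]
Take the two brackets as the generators $\cA,\cB$ of the pencil. Then $v$ preserves both of them. Shrink $M$ so that $\rk\cB$ is constant. There are two cases.

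\begin{enumerate}
\item \textit{$\Ker\cB\not\subset\Ker\cA$ at some point.} Near this point take a Casimir function $f$ of $\cB$ with $\cA df\neq0$. It is an eigenfunction, and $v(f)=0$ because $v\in\Img\cB$.

\item \textit{$\Ker\cB\subset\Ker\cA$ everywhere.} Then $\rk\cB=2r$, and the eigenvalues of $\cP$ are those of the operator $P=\cB^{-1}\cA$ on $T^*M/\Ker\cB$. Shrink $M$ so that the number of distinct eigenvalues is constant. Their multiplicities are then locally constant. An eigenvalue of multiplicity $m$ is a simple root of the $(m-1)$-th derivative of the characteristic polynomial. So, after shrinking again, the eigenvalues are smooth functions.

Let $\mu$ be one of them. By Lemma~\ref{L:Eig}, $\cC=\cA-\mu\cB$ is a Poisson bracket preserved by $v$. Shrink $M$ so that the distribution
\[ E=\Img\cC+\K v \]
has constant rank. It is involutive, since
\[ [\cC dg,\cC dh]=\cC d\{g,h\}_\cC,\qquad [v,\cC dg]=\cC d(v(g)). \]
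The rank of $\cC$ is even and less than $2r$, so $\dim E\le 2r-1<\rk\cB$. Hence $E$ has a local first integral $f$ with $\cB df\ne0$. For this function $\cA df=\mu\cB df$ and $v(f)=0$. \qedhere
\end{enumerate}
\end{proof}

\section{Reduction by one function}

\begin{lemma}\label{L:Red}
Let $\cP$ have constant rank $2r$, and let $f$ be an eigenfunction. Then any point $x_0$ has a neighborhood $U$ with a submersion $\pi$ onto an $(n-1)$-dimensional manifold $M'$ such that the following holds.
\begin{enumerate}
\item There is a Poisson pencil $\cP'=\{\cA'_\lambda\}$ on $M'$ with $\pi_*\cA_\lambda=\cA'_\lambda$ for all $\lambda$.
\item $\cP'$ has constant rank $2r-2$, and its eigenvalues are among those of $\cP$.
\item For all $\lambda\in\bar\K$ but one, if $v=\cA_\lambda dH$ and $v(f)=0$, then near $x_0$ we have $H=H'\circ\pi$ and $\pi_*v=\cA'_\lambda dH'$ for some function $H'$.
\end{enumerate}
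\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:Red}]
Let $\ell$ be the line field spanned by $\cA df$ and $\cB df$. Choose a coordinate box around $x_0$ in which $\ell$ is spanned by $\partial/\partial x^n$, and let $\pi$ forget $x^n$. Call a function \emph{basic} if it does not depend on $x^n$. At each point, $\cA_\lambda df$ vanishes for exactly one value of $\lambda$. Let $\lambda_0$ be this value at $x_0$. For each $\lambda\neq\lambda_0$, near $x_0$,
\begin{equation}\label{Eq:Basic}
g \text{ is basic}\quad\Longleftrightarrow\quad \{f,g\}_\lambda=0.
\end{equation}

\begin{enumerate}
\item Take the box $U$ so small that \eqref{Eq:Basic} holds on it for two values of $\lambda$. By the Jacobi identity, basic functions are closed under these two brackets. By linearity they are closed under all brackets of the pencil. This defines $\cP'$.

\item The form $\cA'_\lambda(\pi(x))$ is the restriction of $\cA_\lambda(x)$ to the hyperplane $\ell_x^0$. By Assertion~\ref{A:Hyp}, the rank drops by at most $2$ for every $\lambda\in\bar{\mathbb{C}}$. It drops by exactly $2$ whenever $\cA_\lambda df(x)\ne0$, because then $\ell_x\subset\Img\cA_\lambda$, that is, $\Ker\cA_\lambda\subset\ell_x^0$. So $\rk\cP'(\pi(x))=2r-2$, and regular values remain regular.

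\item Let $\lambda\ne\lambda_0$. Since $\{f,H\}_\lambda=-v(f)=0$, the function $H$ is basic near $x_0$ by \eqref{Eq:Basic}. The formula for $\pi_*v$ follows from item 1. \qedhere
\end{enumerate}
\end{proof}

\section{Main theorem}\label{S:Main}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Every nonempty open subset of $M$ contains one on which the rank of $\cP$ is constant, and at most $2r$. So it is enough to prove the following: \emph{if, in addition, $\cP$ has constant rank $2r$, then on some nonempty open set $v$ has $n-r$ independent integrals in bi-involution.} We use induction on $r$.

If $r=0$, then all brackets vanish and $v=0$, so local coordinates will do.

Let $r>0$. Take an eigenfunction $f$ with $v(f)=0$ from Lemma~\ref{L:Exist}, and apply Lemma~\ref{L:Red}. The pencil $\cP'$ has constant rank $2(r-1)$ and eigenvalues in $\bar\K$. At most one of the $r+1$ given values of $\lambda$ is lost. Thus, after shrinking, $v$ projects to a field $v'$ that is Hamiltonian for $r$ values. By induction, on some nonempty open set $v'$ has
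\[ (n-1)-(r-1)=n-r \]
independent integrals in bi-involution. Their pullbacks by $\pi$ are the required integrals of $v$.
\end{proof}

\section{Standard integrals}\label{S:Stand}

We now refine the result at a prescribed point $x_0$. Let $v=\cA_\lambda dH_\lambda$ for all $\lambda\in\bar\K$. Assume that on a neighborhood $U$ of $x_0$ the pencil has constant rank $2r$ and that its eigenvalues $\mu_1,\dots,\mu_s$ are as in Lemma~\ref{L:Eig}. In particular, $\cB$ is regular.

A family $\cF$ of \textbf{standard integrals} consists of all the $H_\lambda$, all the $\mu_j$, and Casimir functions of brackets that are regular throughout $U$. We require enough Casimir functions for the space
\[ \Delta_x=\operatorname{span}\{df(x) : f\in\cF\} \]
to contain $\Ker\cA_\lambda(x)$ whenever $\lambda\in\bar\K$ is regular at $x$. In the terminology of \cite{KozlovI}, all this holds near a JK-regular point with a small neighborhood.

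\subsection{Standard integrals commute}

\begin{lemma}\label{L:Stand}
The family $\cF$ is in bi-involution. At each point $\cA_\lambda\Delta\subset D:=\cB\Delta$ for all $\lambda\in\bar\K$, with equality for regular $\lambda$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:Stand}]
Fix $x$. Assign the \emph{type} $\alpha$ to $H_\alpha$ and to the Casimir functions of $\cA_\alpha$, and the type $-\mu_j(x)$ to $\mu_j$. With Lemma~\ref{L:Eig} we see that every $f\in\cF$ satisfies $v(f)=0$, and that $\cA_\alpha df\in\K v$ at $x$ if $f$ has type $\alpha$.

Choose functions in $\cF$ whose differentials form a basis of $\Delta_x$, and a regular $\beta$ different from their types. If one of them, $f$, has type $\alpha$, then both $\cA_\alpha df$ and $\cA_\beta df$ lie in $\cA_\beta\Delta$, because $v=\cA_\beta dH_\beta$ does. Hence $\cA_\lambda\Delta\subset\cA_\beta\Delta$ for all $\lambda$. For regular $\lambda$ all these spaces have dimension $\dim\Delta-(n-2r)$, so they coincide.

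If $f$ has type $\alpha$, then $\{f,g\}_\alpha(x)=0$ for all $g\in\cF$. So functions of different types commute at $x$ for two brackets, and hence for all. If $\alpha$ is regular, then $df$ annihilates $\cA_\alpha\Delta=D$, so $f$ commutes at $x$ with all of $\cF$ for all brackets. The only pairs left are $H_\alpha,\mu_j$ with $\mu_j(x)=-\alpha$. If $d\mu_j(x)=0$, their brackets vanish at $x$. Otherwise $x$ is a limit of points where their types differ, and the brackets vanish by continuity.
\end{proof}

By the lemma, $\Delta\subset D^0$ and all forms $\cA_\lambda$ descend to $W=D^0/\Delta$. If $d=\dim D$, then $\dim\Delta=d+n-2r$ and $\dim W=2r-2d$. By Assertion~\ref{A:Hyp}, applied $d$ times, every regular form is nondegenerate on $W$. So the operator $P=\cB^{-1}\cA$ is defined on $W$, and its eigenvalues are among the $\mu_j$.

\subsection{Completing the standard integrals}\label{SubS:Ext}

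The ranks of the operators $(P-\mu_j)^k$ record the Jordan blocks of the pencil on $W$. So the two conditions of \cite[Theorem 5.1]{KozlovI}, namely that $\dim\Delta$ is constant and that $x_0$ is JK-regular for the reduced pencil, give the hypotheses of the next theorem.

\begin{theorem}\label{T:Point}
Suppose that $\dim\Delta$ and the ranks of all $(P-\mu_j)^k$ on $W$ are constant near $x_0$. Then near $x_0$ there are functions $g_1,\dots,g_{n-r}$, with independent differentials at $x_0$, such that $\cF\cup\{g_1,\dots,g_{n-r}\}$ is in bi-involution.
\end{theorem}

The $g_i$ commute with $H_\infty$, so they are integrals of $v$.

\begin{proof}[Proof of Theorem~\ref{T:Point}]
There are three steps.

\begin{enumerate}
\item \textit{Pass to the quotient by $D$.} This distribution has constant rank $d$ and is spanned by the commuting fields $\cB df$, $f\in\cF$. For $\lambda$ regular at $x_0$, its first integrals near $x_0$ are exactly the functions that commute with $\cF$ for $\cA_\lambda$. So, as in Lemma~\ref{L:Red}, the pencil descends to the local leaf space of $D$. This space has dimension $n-d$ and cotangent spaces $D^0$. The new pencil has rank $2r-2d$, and the members of $\cF$ become Casimir functions of all its brackets. It satisfies the following condition.

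\begin{itemize}
\item[$(*)$] The rank of $\cB$ is constant and $\Ker\cB\subset\Ker\cA$. The eigenvalues of $P$ on $T^*M/\Ker\cB$ are among pairwise distinct smooth functions $\mu_j$, and the ranks of all $(P-\mu_j)^k$ are constant.
\end{itemize}

It now suffices to show that a nonzero pencil satisfying $(*)$ has, near any given point $x_0$, an eigenfunction for which the pencil $\cP'$ of Lemma~\ref{L:Red} satisfies $(*)$ again. Indeed, after $r-d$ such reductions we reach the zero pencil in dimension $n-r$, and we pull back its coordinates.

\item \textit{Choose the eigenfunction.} Let $\mu$ be an eigenvalue and $N=P-\mu$. Let $m\ge1$ be the least integer with $\Ker N\not\subset\Img N^m$. It does not depend on the point, since
\[ \dim(\Ker N\cap\Img N^k)=\rk N^k-\rk N^{k+1}. \]
By Lemma~\ref{L:Eig}, $\cA-\mu\cB$ is a Poisson bracket, and its rank $\rk N$ is constant. So it has a Casimir function $f$ such that the class $u$ of $df$ modulo $\Ker\cB$ lies in $\Ker N\setminus\Img N^m$ at $x_0$, and hence near $x_0$. This $f$ is an eigenfunction.

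\item \textit{Check $(*)$.} Identify $M'$ with a transversal to $\ell$ through $x_0$, and let $\perp$ refer to $\cB$. Since $Pu=\mu u$, we have $\Ker\cB'=\Ker\cB+\K df\subset\Ker\cA'$, and the new operator $P'$ is the one induced by $P$ on $u^\perp/\K u$.

Let $Q=(P-\mu_j)^k$ with $k\ge1$. The operator $P$ is self-adjoint for $\cB$, so the form $\omega=\cB(Q\,\cdot,\cdot)$ is skew-symmetric, with kernel $(\Img Q)^\perp$. The rank of $(P'-\mu_j)^k$ equals that of $\omega|_{u^\perp}$. By Assertion~\ref{A:Hyp}, it is $\rk Q-2$ if $u\in\Img Q$, and $\rk Q$ otherwise. The first alternative holds at every point if $\mu_j\ne\mu$ or $k<m$. The second holds at every point if $\mu_j=\mu$ and $k\ge m$. So all these ranks are constant. \qedhere
\end{enumerate}
\end{proof}

\begin{thebibliography}{9}

\bibitem{BIT17} A.\,V.~Bolsinov, A.\,M.~Izosimov, D.\,M.~Tsonev, ``Finite-dimensional integrable systems: a collection of research problems'', \textit{J. Geom. Phys.}, \textbf{115} (2017), 2--15

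\bibitem{FP03} G.~Falqui, M.~Pedroni, ``Separation of variables for bi-Hamiltonian systems'', \textit{Math. Phys. Anal. Geom.}, \textbf{6} (2003), 139--179, {\tt arXiv:nlin/0204029}

\bibitem{Izosimov14} A.\,M.~Izosimov, ``Generalized argument shift method and complete commutative subalgebras in polynomial Poisson algebras'', {\tt arXiv:1406.3777}

\bibitem{KozlovI} I.\,K.~Kozlov, ``Local bi-integrability of bi-Hamiltonian systems via bi-Poisson reduction'', {\tt arXiv:2410.20574}

\bibitem{KozlovII} I.\,K.~Kozlov, ``Local bi-integrability of bi-Hamiltonian systems, Part II: Real smooth case'', {\tt arXiv:2410.21642}

\bibitem{Magri78} F.~Magri, ``A simple model of the integrable Hamiltonian equation'', \textit{J. Math. Phys.}, \textbf{19}:5 (1978), 1156--1162

\bibitem{Turiel} F.\,J.~Turiel, ``Classification locale simultan\'ee de deux formes symplectiques compatibles'', \textit{Manuscripta Math.}, \textbf{82} (1994), 349--362

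\end{thebibliography}

\end{document}
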